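\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GDT}{\Gamma_{DT}}
\title{\textbf{On the efficiency of the cube method with many balancing variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cube method of Deville and Till\'e is studied when each direction of its flight phase is uniformly distributed among the admissible directions. The inclusion probabilities may be unequal, the number $p$ of balancing variables may grow with the sample size $n$, and the study variable takes values in a separable Hilbert space. We prove that the Horvitz--Thompson estimator is asymptotically Gaussian under the design alone, and we obtain its covariance operator in closed form. Under standard boundedness conditions this holds for $p=o(\sqrt n)$, and it can fail when $p$ is of order $\sqrt n$. The covariance operator always lies between $2/\pi$ times the Deville--Till\'e approximation and that approximation itself, and we determine when the two coincide. Consequently, this design is asymptotically at least as efficient as high entropy sampling with the same inclusion probabilities, and it can be strictly more efficient even when only the sample size is balanced. Consistent estimators of both operators are given.
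\end{abstract}

\section{Introduction}
\citet{DT04} introduced the cube method for drawing a sample that has prescribed inclusion probabilities and almost reproduces the population totals of several auxiliary variables. It is routinely used in official statistics (see \citealp{Ti11}). Inference from such a sample rests on two working hypotheses: that the Horvitz--Thompson (HT) estimator is nearly normal, and that its variance is close to the residual variance proposed by \citet{DT05}. These authors obtained their formula by treating the design as conditioned Poisson sampling, and they checked it numerically. Whether the two hypotheses hold for the cube algorithm itself has remained an open problem.

Several partial results are available. \citet{BC11} used the martingale structure of the algorithm to approximate the variance by simulation. \citet{Ch14} proved consistency for a sequential implementation, and \citet{Ch15} proved asymptotic normality for pivotal sampling, which balances only the sample size. \citet{DHV24} proved asymptotic normality in randomized experiments with independent and identically distributed (i.i.d.) units, fixed $p$ and a linear regression function, and they conjectured that linearity is not needed. For the Gram--Schmidt walk, a related design with approximate balance, central limit theorems are due to \citet{HSSZ24} and \citet{CDG23}. For high entropy designs of fixed size (see Appendix A), the theory goes back to \citet{Ha64} and \citet{Be98}.

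\citet{DC23} extended this last theory to study variables in a Hilbert space. Following \citet{KMM00}, they combine finite dimensional limit theorems with a uniform bound on the trace of the remaining covariance, and then they rank estimators and designs by their covariance operators. We apply this strategy to the cube method. Their two inputs come from a comparison with rejective sampling. That comparison is unavailable here, since the limit turns out to be different, and we replace it by a comparison with Brownian motions absorbed at $0$ and $1$.

The cube algorithm leaves the direction of each step to the user. We take it to be uniformly distributed among the admissible directions, and call the resulting design the \emph{isotropic cube method}. Other rules, including the sequential implementation of \citet{CT06}, define different designs and are not covered. Our main results are as follows.
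\begin{itemize}
\item The HT estimator is asymptotically Gaussian, with an explicit covariance operator. No model is assumed, the sampling fraction may tend to zero, and the landing rule is arbitrary.
\item The Deville--Till\'e approximation is always conservative, by a factor of at most $\pi/2$. It is exact for equal inclusion probabilities, but not in general.
\item Under standard boundedness conditions, $p=o(\sqrt n)$ balancing variables are allowed, and this order is sharp. Stopping the flight early raises it to $n^{1-c}$ for any $c>0$.
\end{itemize}
Section \ref{s2} defines the design and the covariance operators. Section \ref{s3} contains the limit theorem and the comparison of designs, Section \ref{s4} gives examples, and Section \ref{s5} treats covariance estimation. Appendix A collects the standard facts that we use. The results are proved in Appendix B, using lemmas that are proved in Appendix C.

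\section{The cube method based on isotropic directions}\label{s2}
Consider $N$ units with inclusion probabilities $\pi_i\in(0,1)$, known column vectors $X_i\in\R^p$, $p\ge1$, and values $Y_i$ in a real separable Hilbert space $\cH$. The symbol $\pi$ without a subscript is the usual constant. Put
\[
n=\sum_i\pi_i,\qquad w_i=\pi_i(1-\pi_i),\qquad a_i=X_i/\pi_i,\qquad V_i=Y_i/\pi_i .
\]
If $I_i$ indicates that unit $i$ is selected, then $N$ times the error of the HT estimator of the population mean is
\[
S=\sum_{i=1}^N(I_i-\pi_i)V_i .
\]

The \emph{flight phase} is a random walk in $[0,1]^N$ started at $\phi(0)=(\pi_1,\dots,\pi_N)$. In a state $\phi$, the active set is $A=\{i:0<\phi_i<1\}$. Let $P$ be the orthogonal projection of $\R^N$ onto
\[
\Big\{u:\ u_i=0\text{ for }i\notin A,\ \sum_iu_ia_i=0\Big\}.
\]
The flight ends if $P=0$. Otherwise, draw a fresh standard Gaussian vector $g\in\R^N$ and set $u=Pg$. Let $\lambda^+$ and $\lambda^-$ be the largest numbers for which $\phi+\lambda^+u$ and $\phi-\lambda^-u$ belong to $[0,1]^N$. The next state is $\phi+\lambda u$, where $\lambda=\lambda^+$ with probability $\lambda^-/(\lambda^++\lambda^-)$ and $\lambda=-\lambda^-$ otherwise. Thus
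\begin{equation}\label{mart}
E(\lambda\mid \phi,g)=0,\qquad E(\lambda^2\mid\phi,g)=\lambda^+\lambda^- .
\end{equation}
Each step deactivates at least one unit, and at most $p$ units are active at the end of the flight. The \emph{landing phase} rounds these remaining coordinates to $0$ or $1$, which produces $(I_1,\dots,I_N)$. We allow any rounding rule.

For nonnegative weights $c=(c_1,\dots,c_N)$, define the self-adjoint residual covariance operator $\Delta(c)$ on $\cH$ by
\begin{equation}\label{Delta}
\langle\Delta(c)e,e\rangle=\min_{\beta\in\R^p}\sum_ic_i\big(\langle V_i,e\rangle-\beta^Ta_i\big)^2,\qquad e\in\cH .
\end{equation}
Up to a correction for degrees of freedom, the basic approximation of \citet{DT05} to the covariance of $S$ is
\[
\GDT=\Delta(w_1,\dots,w_N).
\]
Next, let $q(x,t)$ be the probability that a standard Brownian motion started at $x$ stays in $(0,1)$ up to time $t$. It has the classical expansion
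\begin{equation}\label{q}
q(x,t)=\sum_{l\text{ odd}}\frac{4}{l\pi}\sin(l\pi x)\,e^{-l^2\pi^2t/2},\qquad t>0 .
\end{equation}
With $q_i(t)=q(\pi_i,t)$, we define
\begin{equation}\label{Gamma}
\Gamma=\int_0^\infty\Delta\big(q_1(t),\dots,q_N(t)\big)\,dt .
\end{equation}

\section{Asymptotic distribution and comparison of sampling designs}\label{s3}
We consider a sequence of populations with $N\to\infty$. All of $p$, $\pi_i$, $X_i$ and $Y_i$ may depend on $N$, and the only randomness is that of the design. We assume that $\sum_iw_ia_ia_i^T$ is nonsingular, which can be arranged by removing redundant variables, and that $\sigma>0$ below. Let
\[
h=\max_i a_i^T\Big(\sum_jw_ja_ja_j^T\Big)^{-1}a_i,\qquad
\sigma^2=\sum_iw_i\|V_i\|^2,\qquad \delta=\max_i\|V_i\|/\sigma .
\]
\begin{assumption}\label{A1}
$h(\log N)^c\to0$ for every $c>0$.
\end{assumption}
\begin{assumption}\label{A2}
$\delta(\log N)^c\to0$ for every $c>0$, and $p\delta\to0$.
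\end{assumption}
\begin{assumption}\label{A3}
For some orthonormal basis $\{e_j\}$ of $\cH$, the projections $\Pi_r$ onto the span of $e_1,\dots,e_r$ satisfy
$\lim_{r\to\infty}\limsup_{N\to\infty}\sigma^{-2}\sum_iw_i\|V_i-\Pi_rV_i\|^2=0$.
\end{assumption}
Assumption \ref{A1} excludes units of high leverage, and Assumption \ref{A2} excludes dominant values of the study variable. Typically $h=O(p/n)$ and $\delta=O(n^{-1/2})$ (see Section \ref{s4}). Assumption \ref{A3} is automatic if $\cH$ is finite dimensional.

The next two propositions are the inputs for the passage to infinite dimensions. Both are stated under the following normalized condition.
\begin{quote}
(N) Assumption \ref{A1} holds, $\sum_iw_i\|V_i\|^2\le1$, and $\max_i\|V_i\|\le\delta$ for some numbers $\delta$ satisfying the limits in Assumption \ref{A2}.
\end{quote}
\begin{proposition}\label{P1}
Suppose that (N) holds and $\cH=\R$. Then $Ee^{\mathrm{i}\theta S}-e^{-\theta^2\Gamma/2}\to0$ for every $\theta\in\R$.
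\end{proposition}
\begin{proposition}\label{P2}
Suppose that (N) holds. Then, for every $\eta>0$,
\[
\limsup_{N\to\infty}\Pr(\|S\|>\eta)\le\eta^{-2}\limsup_{N\to\infty}\sum_iw_i\|V_i\|^2 .
\]
\end{proposition}
\begin{theorem}\label{T1}
Suppose that Assumptions \ref{A1}--\ref{A3} hold. Then, under the isotropic cube method, the Prokhorov distance between the law of $S/\sigma$ and the centred Gaussian law on $\cH$ with covariance operator $\Gamma/\sigma^2$ tends to zero.
\end{theorem}
Formula \eqref{Gamma} has a simple interpretation. On the clock $\sum\lambda^2$, the coordinates of the flight behave collectively like Brownian motions absorbed at $0$ and $1$. At time $t$, variance accumulates at a rate equal to the residual sum of squares of the active units, and unit $i$ is active with probability close to $q_i(t)$.

Gaussian walks in a cube with frozen coordinates are familiar from discrepancy theory (see \citealp{Ba10}, and \citealp{LM15}), where the steps have a fixed small length. In the cube method, every step runs to the boundary, so its length depends on its direction. The main technical point is that this dependence does not bias the quadratic variation (Lemma \ref{L4}).

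We now compare $\Gamma$ with $\GDT$. We write $\Sigma_1\preceq\Sigma_2$ when $\Sigma_2-\Sigma_1$ is nonnegative definite.
\begin{theorem}\label{T2}
For every population,
\[
\frac2\pi\,\GDT\preceq\Gamma\preceq\GDT .
\]
Further, fix $e\in\cH$ and let $r_i$ be the residuals of the minimization \eqref{Delta} with $c_i=w_i$. Then $\langle\Gamma e,e\rangle=\langle\GDT e,e\rangle$ if and only if
\begin{equation}\label{eqcond}
\sum_{i:\ \min(\pi_i,1-\pi_i)=x}r_ia_i=0\qquad\text{for every }x\in(0,1/2].
\end{equation}
In particular, $\Gamma=\GDT$ when the inclusion probabilities are equal.
\end{theorem}
Thus the Deville--Till\'e formula never understates the asymptotic standard error, and it overstates it by less than $26\%$. The reason for the gap is that $\GDT$ fits a single regression, whereas the flight refits the regression as the active set changes.

When $p=1$ and $X_i=\pi_i$, the operator $\GDT$ is H\'ajek's, and the limit of $nN^{-2}\GDT$ is the asymptotic covariance operator found by \citet{DC23} for high entropy $\pi$PS designs. Adding balancing variables can only decrease \eqref{Delta}. Hence, whenever both limit theorems apply and $\pi_i$ is among the balancing variables, the HT estimator is asymptotically at least as efficient under the isotropic cube method as under any high entropy $\pi$PS design.

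The next theorem shows that the condition $p\delta\to0$ is sharp, and that it is needed only for the last $O(p+(\log N)^2)$ units.
\begin{theorem}\label{T3}
(a) For every $c>0$, there are real valued populations with $\pi_i=1/2$, $p/\sqrt n\to c$, $h=O(p/n)$, $\delta=O(n^{-1/2})$ and $\Gamma=\sigma^2$, for which the sample size is fixed and $|S|/\sigma\ge c/\sqrt2$ with probability one. The conclusion of Theorem \ref{T1} fails for these populations.

(b) Suppose that the flight is stopped as soon as at most $2p+8(\log N)^2$ units are active, and that these units are then selected independently with their current probabilities $\phi_i$. Then Theorem \ref{T1} holds with $p\delta\to0$ replaced by $p\delta^2(\log N)^3\to0$.
\end{theorem}

\section{Examples}\label{s4}
\subsection{Bounded survey variables}
Suppose that, for some $c>0$, we have $n\ge N^c$ and $cn/N\le\pi_i\le\min\{n/(cN),1-c\}$. Suppose also that the coordinates of the $X_i$ are uniformly bounded, $N^{-1}\sum_iX_iX_i^T\succeq cI$, the $Y_i$ lie in a fixed compact set, and $N^{-1}\sum_i\|Y_i\|^2\ge c$. Then $\sigma^2$ and the smallest eigenvalue of $\sum_iw_ia_ia_i^T$ are at least a constant times $N^2/n$. Therefore $h=O(p/n)$, $\delta=O(n^{-1/2})$, and Assumption \ref{A3} holds. Theorem \ref{T1} applies when $p=o(\sqrt n)$, and Theorem \ref{T3}(b) applies when $p\le n^{1-c}$.

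\subsection{A strict gain over high entropy sampling}
Let $N$ be a multiple of $8$ and let $X_i=\pi_i$, so that only the sample size is balanced. Take $(\pi_i,V_i)=(1/2,1)$ on half of the population and $(\pi_i,V_i)=(1/4,0)$ on the other half. Then
\[
\GDT=\frac{3N}{56},\qquad
\Gamma=\frac N2\int_0^\infty\frac{q(1/2,t)\,q(1/4,t)}{q(1/2,t)+q(1/4,t)}\,dt .
\]
Condition \eqref{eqcond} fails, so $\Gamma/\GDT$ is a constant smaller than $1$ that does not depend on $N$.

\subsection{Randomized experiments}
Let $I_i$ indicate treatment, and let $Y_i(1)$ and $Y_i(0)$ be real potential outcomes. The error of the HT estimator of the sample average treatment effect is $S/N$, with $V_i=Y_i(1)/\pi_i+Y_i(0)/(1-\pi_i)$. Suppose that the units are i.i.d., $p$ is fixed, the $\pi_i$ are bounded away from $0$ and $1$, $EX_iX_i^T$ is nonsingular, $EV_i^2>0$, and $X_i$ and $V_i$ have moments of some order above $2$. Then almost surely $h$ and $\delta$ are $O(N^{-c})$ for some $c>0$, and Theorem \ref{T1} applies. So, for isotropic directions, asymptotic normality does not require a linear regression function, in agreement with the conjecture of \citet{DHV24}. The variance, however, is given by \eqref{Gamma}.

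\section{Estimating the covariance operator}\label{s5}
Replace each weight $c_i$ by $c_iI_i/\pi_i$, and define
\[
\hat\Gamma_{DT}=\Delta\big((w_iI_i/\pi_i)_{i\le N}\big),\qquad
\hat\Gamma=\int_0^\infty\Delta\big((q_i(t)I_i/\pi_i)_{i\le N}\big)\,dt .
\]
Both are computed by weighted least squares in the sample. We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.
\begin{theorem}\label{T4}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and that $ph\to0$. Then $\|\hat\Gamma_{DT}-\GDT\|_{HS}/\sigma^2$ and $\|\hat\Gamma-\Gamma\|_{HS}/\sigma^2$ tend to zero in probability.
\end{theorem}
For a real study variable with $\liminf\GDT/\sigma^2>0$, Theorems \ref{T1}, \ref{T2} and \ref{T4} show that normal confidence intervals based on $\hat\Gamma$ are asymptotically exact. The usual intervals, based on $\hat\Gamma_{DT}$, are asymptotically conservative.

\section*{Appendix A: Sampling designs and standard results used in the paper}
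\noindent\textbf{Rejective and high entropy designs.} Rejective sampling is independent selection of units conditioned on the sample size. A sequence of designs has high entropy if its Kullback--Leibler divergence from some rejective designs tends to zero. It is $\pi$PS if the $\pi_i$ are proportional to a size variable.

\medskip\noindent\textbf{(F1) Matrix series (\citealp{Tr12}).} Let $H_i$ be fixed symmetric $d\times d$ matrices with $\|\sum_iH_i^2\|\le s^2$, where $\|\cdot\|$ is the operator norm. Let the $\xi_i$ be independent, and either all standard normal or all centred with $|\xi_i|\le1$. Then $\Pr(\|\sum_i\xi_iH_i\|\ge x)\le2d\exp(-x^2/(8s^2))$.

\medskip\noindent\textbf{(F2) Matrix martingales (\citealp{Tr11}).} Let $H_k$ be a martingale of symmetric $d\times d$ matrices with $H_0=0$ and increments of norm at most $r$. The probability that, for some $k$, $\|H_k\|\ge x$ while the predictable quadratic variation has norm at most $s^2$ is at most $2d\exp(-x^2/(2s^2+2rx/3))$.

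\medskip\noindent\textbf{(F3) Quadratic forms (\citealp{LaM00}, Lemma 1).} If $Q\succeq0$ and $g$ is standard Gaussian, then with probability at least $1-2e^{-x}$,
\[
-2\|Q\|_{HS}\sqrt x\le g^TQg-\tr Q\le2\|Q\|_{HS}\sqrt x+2\|Q\|x .
\]

\noindent\textbf{(F4) Martingale limit theorem (\citealp{HH80}, Corollary 3.1).} Suppose that the conditional variances of a real martingale difference array sum to $v+o_p(1)$ for a constant $v$, and that its fourth moments sum to $o(1)$. Then its row sums converge in law to $N(0,v)$.

\medskip\noindent\textbf{(F5) Uniform approximation (\citealp{Bi99}, Theorem 3.2).} Let $S_N$ and $S_\infty$ be random elements of $\cH$. If $\Pi_rS_N\to\Pi_rS_\infty$ in law for every $r$, and $\lim_r\limsup_N\Pr(\|S_N-\Pi_rS_N\|>\eta)=0$ for every $\eta>0$, then $S_N\to S_\infty$ in law.

\section*{Appendix B: Lemmas and proofs of propositions and theorems}
Put $L=\log N$, $F_0(x)=x(1-x)$, and $F_l(x)=\sin(l\pi x)$ for $l\ge1$. The function
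\[
\gamma(t)=8\sum_{l\text{ odd}}e^{-l^2\pi^2t/2}
\]
is decreasing and integrable on $(0,\infty)$.
\begin{lemma}\label{L1}
For $x\in[0,1]$ and $t>0$,
\[
\pi e^{-\pi^2t/2}F_0(x)\le q(x,t)\le\gamma(t)F_0(x),\qquad|\partial_tq(x,t)|\le|\gamma'(t)|F_0(x).
\]
Moreover, $\pi F_0\le F_1$ and $|F_l|\le2\pi lF_0$ on $[0,1]$. With $\kappa_l=8/(l\pi)^3$ for odd $l$ and $\kappa_l=0$ for even $l$,
\[
\int_t^\infty q(x,s)\,ds=\sum_{l\ge1}\kappa_le^{-l^2\pi^2t/2}F_l(x),\qquad\int_0^\infty q(x,s)\,ds=\sum_{l\ge1}\kappa_lF_l(x)=F_0(x).
\]
\end{lemma}

In the remaining lemmas, (N) is assumed and $N$ is large. An invertible linear transformation of the $a_i$ changes neither the flight nor $\Delta$. So we may assume that $\sum_iw_ia_ia_i^T=I$, and then $|a_i|^2\le h$, where $|\cdot|$ is the Euclidean norm. Put
\[
\eps=\max(h,\delta^2)^{1/20}.
\]
Then $\eps L^c\to0$ for every $c$. Also $\eps^{20}\ge1/N$, because $p=\sum_iw_i|a_i|^2\le Nh/4$. A quantity is \emph{negligible} if it is $O(N^{-c})$ for every $c$, uniformly over the states considered. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

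Let $z_i=V_i$ if $\cH=\R$, and $z_i=\|V_i\|$ otherwise. Let $b_i=(a_i^T,z_i)^T$ and $C_i=b_ib_i^T$. Then $\|C_i\|\le2\eps^{20}$ and $\sum_iw_iC_i\preceq2I$. For a state $\phi$, define
\[
B=\sum_{i\in A}C_i,\qquad D=1+\|B\|,\qquad M^l=\sum_iF_l(\phi_i)C_i\quad(l\ge0).
\]
Write $B^a$ for the upper left $p\times p$ block of $B$, and $B^z=\sum_{i\in A}z_i^2$ for its last diagonal entry. Let $G=(\langle V_i,V_j\rangle)_{i,j}$, and put
\[
U=\sum_iu_iV_i,\qquad R=\tr(PGP)\le B^z .
\]
If $\cH=\R$, then $R=\min_\beta\sum_{i\in A}(z_i-\beta^Ta_i)^2$. A state is called \emph{regular} if $B^a\succeq\eps I$ and $\|M^0\|\le3$. The initial state is regular.

\begin{lemma}\label{L2}
There are numbers $\rho=\rho_N\to0$ with the following property. For each regular state there is an event $\cE$, determined by $g$ and holding w.o.p., on which
\begin{equation}\label{step}
\lambda^\pm\le\rho,\qquad D\lambda^\pm\le20,
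\end{equation}
and on which, for either value of $\lambda$, the matrices of the next state satisfy
\begin{equation}\label{rec}
\begin{split}
M^0_{\rm new}&=M^0-\lambda^2B+\lambda Z^0+\lambda^2W^0,\\
M^l_{\rm new}&=e^{-l^2\pi^2\lambda^2/2}M^l+\lambda Z^l+\lambda^2W^l,\qquad1\le l\le L.
\end{split}
\end{equation}
Here the $Z^l$ are symmetric matrices determined by $\phi$ and $g$, $\|Z^l\|^2\le\eps^{18}D$, and $\|W^l\|\le\eps^9D$.
\end{lemma}

We now define the \emph{main phase} of the flight. A subscript $k$ on $\lambda$, $u$, $g$, $U$ or $Z^l$ refers to step $k$. On any other quantity it refers to the state $\phi(k)$ reached by that step. Let
\[
t_k=\sum_{j\le k}\lambda_j^2,\qquad\Lambda_k=\sum_{j\le k}\lambda_j^2D_{j-1},\qquad T=\pi^{-2}\log(1/\eps).
\]
Let $K$ be the first $k$ at which $\phi(k)$ is not regular, or $t_k\ge T$, or $\Lambda_k\ge L^2$, or $k=N$.

Up to step $K$, we cancel a step, by setting $\lambda=0$, whenever $\cE$ fails. After step $K$, the algorithm runs unchanged. This modification alters the sample with negligible probability, so we work with it from now on. The first identity in \eqref{mart} still holds, and in the main phase $E(\lambda^2\mid\phi,g)=\lambda^+\lambda^-1_{\cE}$. By \eqref{step},
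\begin{equation}\label{small}
\lambda_k^2D_{k-1}\le20\rho\quad(k\le K),\qquad\Lambda_K\le L^2+1 .
\end{equation}

\begin{lemma}\label{L3}
(a) $E\sum_{k\le K}\lambda_k^2B^z_{k-1}\le\sum_iw_iz_i^2+o(1)$.

(b) With probability tending to one, $\phi(K)$ is regular and $\sum_iz_i^2F_0(\phi_i(K))\le3\eps^{1/2}$.

(c) If $\cH=\R$, then $\sum_{k\le K}\lambda_k^2R_{k-1}-\Gamma\to0$ in probability.
\end{lemma}

\begin{lemma}\label{L4}
For a step of the main phase taken from a given regular state,
\[
\big|E(\lambda^2\|U\|^2)-R\,E\lambda^2\big|\le2\eps D\,E\lambda^2+N^{-5}.
\]
If $\cH=\R$, then also $E(\lambda^2U^4)\le(4R^2+\eps^2D^2)E\lambda^2+N^{-5}$.
\end{lemma}

\begin{lemma}\label{L5}
Let $S_K=\sum_{k\le K}\lambda_kU_k$. Then $\|S-S_K\|\to0$ in probability.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P1}]
Write $E_{k-1}$ for expectation given the first $k-1$ steps. All sums below are over $k\le K$. By Lemma \ref{L4} and \eqref{small},
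\begin{equation}\label{qv}
E\Big|\sum E_{k-1}(\lambda_k^2\|U_k\|^2)-\sum R_{k-1}E_{k-1}\lambda_k^2\Big|\le2\eps(L^2+1)+N^{-4}\to0 .
\end{equation}
The martingale $\sum R_{k-1}(\lambda_k^2-E_{k-1}\lambda_k^2)$ has variance at most
\[
E\sum\lambda_k^4R_{k-1}^2\le20\rho\,E\sum\lambda_k^2B^z_{k-1},
\]
which tends to zero by Lemma \ref{L3}(a). So, by Lemma \ref{L3}(c), the conditional variances of the increments of $S_K$ sum to $\Gamma+o_p(1)$.

Next, $\lambda_k^2\le20\rho/D_{k-1}$ and $R_{k-1}\le D_{k-1}$. The second part of Lemma \ref{L4} therefore gives
\[
E\sum\lambda_k^4U_k^4\le20\rho\,E\sum\lambda_k^2\big(4R_{k-1}+\eps^2D_{k-1}\big)+N^{-4}\to0 .
\]
We have $0\le\Gamma\le1$ by Lemma \ref{L1}, so every subsequence has a further subsequence along which $\Gamma$ converges. Along it, we apply (F4) and Lemma \ref{L5}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
The bound \eqref{qv} holds for every $\cH$. Martingale increments are orthogonal, so
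\[
E\|S_K\|^2\le E\sum_{k\le K}\lambda_k^2B^z_{k-1}+o(1)\le\sum_iw_i\|V_i\|^2+o(1).
\]
The result follows from Chebyshev's inequality and Lemma \ref{L5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Rescale so that $\sigma=1$. Taking $\beta=0$ in \eqref{Delta} and using Lemma \ref{L1}, we get, for $r\ge0$,
\begin{equation}\label{trace}
\sum_{j>r}\langle\Gamma e_j,e_j\rangle\le\sum_iw_i\|V_i-\Pi_rV_i\|^2\le1 .
\end{equation}
Every subsequence thus has a further subsequence along which all $\langle\Gamma e_j,e_k\rangle$ converge. The limits define a nonnegative trace class operator $\Gamma_\infty$. Let $S_\infty$ be centred Gaussian with covariance $\Gamma_\infty$.

Apply Proposition \ref{P1} to the values $\langle V_i,e\rangle$, for unit vectors $e$ in the range of $\Pi_r$. This shows that $\Pi_rS\to\Pi_rS_\infty$ in law. Proposition \ref{P2}, applied to $V_i-\Pi_rV_i$, and Assumption \ref{A3} give the second hypothesis of (F5). Hence $S\to S_\infty$ in law. By \eqref{trace} and (F5), the Gaussian law with covariance $\Gamma$ has the same limit. So the Prokhorov distance tends to zero along the subsequence, and hence along the whole sequence.
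\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The map $c\mapsto\Delta(c)$ is monotone and positively homogeneous. Lemma \ref{L1} therefore gives $\Delta(q_1(t),\dots,q_N(t))\succeq\pi e^{-\pi^2t/2}\GDT$. Integrating over $t$ proves the lower bound.

The minimum in \eqref{Delta} is unchanged if $\langle V_i,e\rangle$ is replaced by $r_i$. Put $m(t)=\sum_iq_i(t)r_ia_i$. Since $\int_0^\infty q_i=w_i$,
\[
\langle\Gamma e,e\rangle=\sum_iw_ir_i^2-\int_0^\infty m(t)^T\Big(\sum_iq_i(t)a_ia_i^T\Big)^{-1}m(t)\,dt .
\]
The first term is $\langle\GDT e,e\rangle$. This proves the upper bound, with equality exactly when $m$ vanishes identically.

As $q(x,t)=q(1-x,t)$, it remains to show that the functions $q(x_j,\cdot)$ are linearly independent for $0<x_1<\dots<x_J\le1/2$. Suppose that $\sum_jc_jq(x_j,\cdot)=0$. Letting $t\to0$ gives $\sum_jc_j=0$, so $\sum_jc_j(1-q(x_j,\cdot))=0$. By the reflection principle, $1-q(x_j,t)$ lies between $2$ and $4$ times the standard normal tail at $x_j/\sqrt t$. Dividing by the tail at $x_1/\sqrt t$ and letting $t\to0$ gives $c_1=0$. Repeating the argument shows that all $c_j$ vanish.

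Finally, for equal inclusion probabilities, \eqref{eqcond} is the system of normal equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Let $r\to\infty$ through odd integers, and let $J=\lceil c^2r/4\rceil$. Take $2J$ groups of $r$ units, with $\pi_i=1/2$. Put $Y_i=1$ in the first $J$ groups and $Y_i=-1$ in the others. As balancing variables, take a basis of the space of vectors that are constant on groups and orthogonal to $Y$. This space contains the constants.

We have $n=Jr$, $p=2J-1$, $\sigma^2=N=2Jr$ and $\delta=2/\sqrt N$. By orthogonality and Theorem \ref{T2}, $\Gamma=\GDT=\sigma^2$. The projection onto the group indicators has diagonal $1/r$, so $h\le4/r$.

A state satisfies the balancing equations exactly when, for some $s$, its group totals are $r/2+s$ in the first $J$ groups and $r/2-s$ in the others. If these totals are not integers, then every group has an active unit. Raising one such unit in each of the first $J$ groups, and lowering one in each of the others, is an admissible direction. If the totals are integers, then a group with an active unit has two of them, which again gives an admissible direction.

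Hence the flight ends with no active unit, and the sample size is $n$. Since $r$ is odd, $|s|\ge1/2$ at the end. Now $S=4Js$, so $|S|/\sigma\ge\sqrt{2J/r}\ge c/\sqrt2$.

(b) The condition $p\delta\to0$ enters the proof of Theorem \ref{T1} only through Lemma \ref{L5}. By \eqref{reg} below, a regular state has more than $2p+8L^2$ active units. So, on the event in Lemma \ref{L3}(b), the main phase is completed before the flight is stopped. The bound \eqref{tail} in the proof of Lemma \ref{L5} tends to zero under the new condition. The independent selection adds a centred term with second moment at most $(2p+8L^2)\delta^2\to0$. Thus Lemma \ref{L5} remains true.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Normalize so that $\sigma=1$ and $\sum_iw_ia_ia_i^T=I$. Let $O_i$ be the rank one operator on $\R^p\oplus\cH$ formed from the vector $(a_i,V_i)$. Take $c_i=w_i$, or $c_i=q_i(t)$ with $t$ fixed. By Lemma \ref{L1}, $c_i/w_i$ is bounded above and away from zero.

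The operators $V_i'=c_iO_i/\pi_i$ satisfy
\[
\max_i\|V_i'\|_{HS}=O(h+\delta^2),\qquad\sum_iw_i\|V_i'\|_{HS}^2=O\big(p(h+\delta^2)\big)\to0 .
\]
So they satisfy (N) as elements of the space of Hilbert--Schmidt operators, which we embed in $\ell^2$. Proposition \ref{P2} gives
\[
\Big\|\sum_i(c_iI_i/\pi_i-c_i)O_i\Big\|_{HS}\to0\quad\text{in probability}.
\]
Now $\Delta(c)$ is the Schur complement of the $\R^p$ block in $\sum_ic_iO_i$. That block and its inverse are bounded in operator norm, and the off-diagonal block is bounded in Hilbert--Schmidt norm. Hence $\|\Delta((c_iI_i/\pi_i)_i)-\Delta(c)\|_{HS}\to0$ in probability. This proves the first assertion, and the convergence of the integrand of $\hat\Gamma-\Gamma$ for each $t$.

Applying Proposition \ref{P2} to the numbers $(1-\pi_i)\|V_i\|^2$ shows that $\sum_i(1-\pi_i)I_i\|V_i\|^2\le2$ with probability tending to one. On this event, the integrand has norm at most $3\gamma(t)$ for all $t$. Dominated convergence completes the proof.
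\end{proof}

\section*{Appendix C: Proofs of Lemmas \ref{L1}--\ref{L5}}
\begin{proof}[Proof of Lemma \ref{L1}]
We have $|F_l(x)|\le l\pi\min(x,1-x)\le2\pi lF_0(x)$. With \eqref{q}, this gives the upper bounds on $q$ and $\partial_tq$. Termwise integration gives the integrals, the last series being the sine series of $F_0$. For $x\le1/2$, we have $\sin\pi x\ge\pi x-(\pi x)^3/6\ge\pi F_0(x)$, and the case $x>1/2$ follows by symmetry. Finally, $F_1\le1$, and the expectation of $F_1$ at the absorbed Brownian motion at time $t$ is $e^{-\pi^2t/2}F_1(x)$. Hence $q(x,t)\ge e^{-\pi^2t/2}F_1(x)$.
\end{proof}

In any state, $P=\operatorname{diag}(1_A)-H$, where $H$ is a projection of rank at most $p$. In a regular state, $H_{ij}=a_i^T(B^a)^{-1}a_j$ for $i,j\in A$, and $\eps p\le\tr B^a\le|A|\eps^{20}$. Therefore
\begin{equation}\label{reg}
H_{ii}\le\eps^{19},\qquad|A|\ge p\,\eps^{-19}.
\end{equation}
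Since $(Hg)_i$ has variance $H_{ii}$, we have w.o.p.
\begin{equation}\label{ug}
|g_i|\le L\quad\text{and}\quad|u_i-g_i|\le L\eps^{19/2}\qquad\text{for all }i\in A .
\end{equation}
We put $d_i=\min(\phi_i,1-\phi_i)$, and let $s_i=1$ if $\phi_i>1/2$ and $s_i=-1$ otherwise. The letter $\xi$ denotes a standard normal variable.

\begin{proof}[Proof of Lemma \ref{L2}]
Fix $c$. Suppose that the functions $\psi_i$ satisfy $|\psi_i(y)|\le L^c(1+y^2)$ on $\R$ and have Lipschitz constant at most $L^c$ on $[-L-1,L+1]$. We claim that w.o.p.
\begin{equation}\label{conc}
\Big\|\sum_{i\in A}\big(\psi_i(u_i)-E\psi_i(\xi)\big)C_i\Big\|\le\tfrac12\eps^9D .
\end{equation}
By \eqref{ug}, replacing $u_i$ by $g_i$ costs at most $L^{c+1}\eps^{19/2}\|B\|$. Truncating at $|g_i|\le L$ changes the means negligibly. The truncated terms are independent, and $\sum_{i\in A}C_i^2\preceq2\eps^{20}B$. So (F1) bounds their centred sum by $L^{O(1)}\eps^{10}D$ w.o.p. This proves \eqref{conc}.

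\emph{Step lengths.} Define $x_N$ by $\Pr(\xi>x_N)=1/L$, and put $\rho=1/(x_N-1)$. The probability that $g_i\le x_N$ for all $i\in A$ is at most $e^{-|A|/L}$, which is negligible by \eqref{reg}. So w.o.p. some $u_i$ exceeds $1/\rho$, and then $\lambda^\pm\le\rho$.

Both possible next states lie in the cube, so $\lambda^\pm(\pm s_iu_i)_+\le d_i\le2F_0(\phi_i)$ for all $i\in A$. Hence
\[
\lambda^\pm\sum_{i\in A}(\pm s_iu_i)_+C_i\preceq2M^0\preceq6I .
\]
Apply \eqref{conc} with $\psi_i(y)=(\pm s_iy)_+$, whose mean is $(2\pi)^{-1/2}>0.39$. Evaluating at a top eigenvector of $B$ gives $\lambda^\pm(0.39\|B\|-\eps^9D)\le6$. This proves \eqref{step}.

\emph{Linear terms.} Let $F=F_l$ with $0\le l\le L$, regarded as a function on $\R$. Put $J_i=F'(\phi_i)C_i$ and
\[
Z^l=\sum_{i\in A}u_iJ_i=\sum_jg_j\sum_{i\in A}P_{ij}J_i .
\]
Since $P$ is a projection,
\[
\sum_j\Big(\sum_{i\in A}P_{ij}J_i\Big)^2=\sum_{i,i'\in A}P_{ii'}J_iJ_{i'}\preceq\sum_{i\in A}J_i^2\preceq2\pi^2L^2\eps^{20}B .
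\]
By (F1), $\|Z^l\|^2\le\eps^{18}D$ w.o.p.

\emph{Remainders.} For $|\lambda|\le1$, Taylor's formula gives
\[
F(\phi_i+\lambda y)=F(\phi_i)+\lambda yF'(\phi_i)+\lambda^2\psi_{i,\lambda}(y),\qquad
\psi_{i,\lambda}(y)=y^2\int_0^1(1-v)F''(\phi_i+v\lambda y)\,dv .
\]
These functions satisfy the hypotheses of \eqref{conc}. Apply \eqref{conc} simultaneously for all $l\le L$ and all multiples $\lambda$ of $1/N$ in $[-1,1]$. For $|y|\le L+1$, both $\psi_{i,\lambda}(y)$ and $E\psi_{i,\lambda}(\xi)$ are Lipschitz in $\lambda$ with constant $L^{O(1)}$. Also $1/N\le\eps^{20}$. So w.o.p. the left side of \eqref{conc} is at most $\eps^9D$ for all $|\lambda|\le1$ at once, and in particular for the two random values of $\lambda$.

Finally, $\lambda^2E\psi_{i,\lambda}(\xi)=EF(\phi_i+\lambda\xi)-F(\phi_i)$. This equals $-\lambda^2$ for $l=0$, and $(e^{-l^2\pi^2\lambda^2/2}-1)F_l(\phi_i)$ for $l\ge1$. Inactive units do not move and have $F_l(\phi_i)=0$. Summing over the units gives \eqref{rec}.
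\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
(a) Sum the last diagonal entry of the first line of \eqref{rec} over $k\le K$, and take expectations. The terms $\lambda_kZ_k^0$ have mean zero, $M_K^0\succeq0$, and the remainders total at most $\eps^9(L^2+1)$.

(b) Use the filtration in which $g_k$ is revealed before $\lambda_k$. Then $\sum_{j\le k\wedge K}\lambda_jZ_j^l$ is a martingale, and its increments have norm at most $\eps^9$ by \eqref{small}. Its predictable quadratic variation has norm at most $\eps^{18}\Lambda'$, where
\[
\Lambda'=\sum_{j\le K}D_{j-1}E(\lambda_j^2\mid\text{first $j-1$ steps},\,g_j).
\]
As $E\Lambda'=E\Lambda_K\le L^2+1$, we have $\Pr(\Lambda'>L^3)\to0$. By (F2) and a union bound over $l\le L$, with probability tending to one all these martingales stay below $\eps^8$ in norm and no step is cancelled. We work on this event for the rest of the proof.

All partial sums of the terms $\lambda Z^l+\lambda^2W^l$ then have norm at most $2\eps^8$. Hence, for $k\le K$ and $1\le l\le L$,
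\begin{equation}\label{lln}
\Big\|M_k^0-M_0^0+\sum_{j\le k}\lambda_j^2B_{j-1}\Big\|\le2\eps^8,\qquad
\big\|M_k^l-e^{-l^2\pi^2t_k/2}M_0^l\big\|\le4\eps^8 .
\end{equation}
The second bound follows by summation by parts, because the term of step $j$ enters with the weight $e^{-l^2\pi^2(t_k-t_j)/2}$, which increases with $j$ and is at most $1$.

We now rule out every reason for stopping except $t_K\ge T$. Note that $t_K\le T+1\le L+1$ and $e^{-\pi^2T/2}=\eps^{1/2}$. The first bound in \eqref{lln} gives $\|M_K^0\|\le3$. Since $B_K\succeq M_K^1$ and $F_1\ge\pi F_0$, the second gives
\[
B_K^a\succeq\big(\pi e^{-\pi^2/2}\eps^{1/2}-4\eps^8\big)I\succeq\eps I .
\]
So $\phi(K)$ is regular. In particular $K<N$, as every step has deactivated a unit.

Put $B(t)=B_{k-1}$ for $t\in(t_{k-1},t_k]$. These matrices decrease with $t$. By \eqref{lln}, $tB(t)\preceq\int_0^{t_K}B\preceq3I$, and trivially $\|B(t)\|\le N$. Thus
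\[
\Lambda_K\le\int_0^{L+1}\big(1+\min(N,3/t)\big)\,dt<L^2 .
\]
It follows that $t_K\ge T$. Using $\pi F_0\le F_1\le2\pi F_0$ in the last diagonal entry of \eqref{lln} with $l=1$, we obtain $\sum_iz_i^2F_0(\phi_i(K))\le3\eps^{1/2}$.

(c) Let $\bar B(t)=\sum_iq_i(t)C_i$. By Lemma \ref{L1},
\[
M_k^0=\sum_{l\ge1}\kappa_lM_k^l,\qquad\int_t^\infty\bar B=\sum_{l\ge1}\kappa_le^{-l^2\pi^2t/2}M_0^l .
\]
Since $|F_l|\le2\pi lF_0$, the terms with $l>L$ contribute $O(1/L)$ in norm to each series. So \eqref{lln} gives $\|\int_0^{t_k}(B-\bar B)\|=O(1/L)$, uniformly in $k\le K$. Over a single step, the integrals of $B$ and $\bar B$ have norms at most $20\rho$ and $2\int_0^{\rho^2}\gamma$. Therefore
\begin{equation}\label{int}
\sup_{t\le t_K}\Big\|\int_0^t(B-\bar B)\Big\|\to0 .
\end{equation}

Fix $0<\alpha<\alpha'<\infty$ and $0<v<\alpha/2$, and recall that $t_K\ge T\to\infty$. Compare $B(t)$ with its averages over $[t-v,t]$ and $[t,t+v]$. Monotonicity and \eqref{int} give
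\[
\bar B(t+v)-o(1)I\preceq B(t)\preceq\bar B(t-v)+o(1)I
\]
uniformly for $t\in[\alpha,\alpha']$. By Lemma \ref{L1}, $\bar B$ is Lipschitz on $[\alpha/2,\infty)$ with a constant independent of $N$. Letting $v\to0$ shows that $\|B(t)-\bar B(t)\|\to0$ uniformly on $[\alpha,\alpha']$.

On this interval, $\|\bar B\|\le2\gamma(\alpha)$ and $\bar B^a\succeq\pi e^{-\pi^2\alpha'/2}I$. So the Schur complements of the upper left blocks of $B(t)$ and $\bar B(t)$ differ by $o(1)$ uniformly. These complements are $R_{k-1}$, for $t\in(t_{k-1},t_k]$, and the integrand of \eqref{Gamma}.

Outside $[\alpha,\alpha']$, the two complements are at most $B^z(t)$ and $\bar B^z(t)\le\gamma(t)$, respectively. By \eqref{int}, each of their integrals there is at most $\int_0^\alpha\gamma+\int_{\alpha'}^\infty\gamma+o(1)$. Letting $\alpha\to0$ and $\alpha'\to\infty$ proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
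Write $\tau(u)=\lambda^+(u)\lambda^-(u)$. Then $E(\lambda^2\mid g)=\tau(u)1_{\cE}\le1$.

\emph{Directions with small coordinates.} Let $f$ be a unit vector in the range of $P$ with $\max_i|f_i|\le\eps^2$. We first show that, for $r=2$ and $r=4$,
\begin{equation}\label{dec}
\big|E(\lambda^2\langle f,u\rangle^r)-E\xi^r\,E\lambda^2\big|\le\eps E\lambda^2+\text{a negligible term}.
\end{equation}
The idea is to move $f$ slightly so that it vanishes on the units nearest to the boundary. The step length then hardly depends on the component of $u$ along it.

Let $J$ consist of $\lceil L^2\rceil$ active units with the smallest $d_i$, and let $d_*=\max_{i\in J}d_i$. By \eqref{reg}, the principal submatrix $P_{JJ}$ satisfies $P_{JJ}\succeq I/2$. Let $P_{\cdot J}$ denote the columns of $P$ indexed by $J$. The vector
\[
f'=f-P_{\cdot J}P_{JJ}^{-1}f_J
\]
lies in the range of $P$ and vanishes on $J$. Moreover, $|f-f'|^2=f_J^TP_{JJ}^{-1}f_J\le2|J|\eps^4$. So $\hat f=f'/|f'|$ satisfies $|f-\hat f|=O(L\eps^2)$ and $\max_i|\hat f_i|=O(L\eps^2)$.

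Write $u=u^\perp+\xi\hat f$, where $\xi=\langle\hat f,u\rangle$ is standard normal and independent of $u^\perp$. Let $\cE^\perp$ be the event that $s_iu_i\ge1$ for some $i\in J$ and $s_ju_j\le-1$ for some $j\in J$. It is determined by $u^\perp$, because $u$ and $u^\perp$ agree on $J$. It holds w.o.p., by \eqref{ug} and the independence of the $g_i$.

Now
\[
\frac1{\lambda^+(u)}=\max_{i\in A}\max\Big(\frac{u_i}{1-\phi_i},\frac{-u_i}{\phi_i}\Big),\qquad\lambda^-(u)=\lambda^+(-u).
\]
On $\cE^\perp$, we have $1/\lambda^\pm(u^\perp)\ge1/d_*$, and so $\tau(u^\perp)\le1$. The vector $\hat f$ is supported on active units with $d_i\ge d_*$. Hence
\[
\Big|\frac1{\lambda^\pm(u)}-\frac1{\lambda^\pm(u^\perp)}\Big|\le\frac{|\xi|\max_i|\hat f_i|}{d_*}.
\]
W.o.p., the events $\cE$ and $\cE^\perp$ hold, $|\xi|\le L$, and $|\langle f-\hat f,u\rangle|\le L|f-\hat f|$. In that case,
\[
\tau(u)=\tau(u^\perp)\big(1+O(L^2\eps^2)\big),\qquad\langle f,u\rangle=\xi+O(L^2\eps^2).
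\]
The complementary event contributes negligibly to the moments below, by the Cauchy--Schwarz inequality. By independence, for $r=0,2,4$,
\[
E(\lambda^2\langle f,u\rangle^r)=\big(E\xi^r+O(L^6\eps^2)\big)E\big(\tau(u^\perp)1_{\cE^\perp}\big)+\text{a negligible term}.
\]
Comparing $r=2$ and $r=4$ with $r=0$ proves \eqref{dec}.

\emph{The general case.} Let $Q=PGP$, so that $\|U\|^2=u^TQu=g^TQg$ and $\tr Q=R\le D$. For $i\in A$, the identity $\sum_jH_{ij}^2=H_{ii}$ and \eqref{reg} give
\[
Q_{ii}=\Big\|V_i-\sum_jH_{ij}V_j\Big\|^2\le2\eps^{20}+2\eps^{19}B^z\le2\eps^{19}D .
\]
If $f$ is a unit eigenvector of $Q$ with eigenvalue $\mu\ge2\eps^{15}D$, then $f$ lies in the range of $P$ and $f_i^2\le Q_{ii}/\mu\le\eps^4$. So \eqref{dec} applies to $f$.

The remaining spectral part $Q'$ of $Q$ has $\|Q'\|_{HS}^2\le2\eps^{15}D^2$. By (F3), $|g^TQ'g-\tr Q'|\le\eps D$ w.o.p. Adding the contributions of the two parts proves the first assertion.

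If $\cH=\R$, then $Q$ has rank at most one, with eigenvalue $R$. For $R\ge2\eps^{15}D$, the second assertion follows from \eqref{dec} with $r=4$. For smaller $R$, it follows because $U^4\le L^4R^2\le\eps^2D^2$ w.o.p.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
Let $K'$ be the first $k\ge K$ with $|A_k|\le2p+8L^2$. Consider any state with more active units than this. It need not be regular, but it has $P\ne0$.

Apply (F3) with $x=L^2$ to $Q=P\operatorname{diag}(z_i^2)P$. Here $\tr Q\ge B^z-p\delta^2$ and $\|Q\|_{HS}^2\le\delta^2\tr Q$. So w.o.p. $\sum_iz_i^2u_i^2\ge\frac12\tr Q-2L^2\delta^2$, which gives
\[
B^z\le2\sum_iz_i^2u_i^2+(p+4L^2)\delta^2 .
\]
Applying (F3) to $P$ and to $PGP$ gives, w.o.p., $|u|^2\ge|A|/4$ and $\|U\|^2\le5L^2B^z$. Therefore, w.o.p.,
\[
\|U\|^2\le10L^2\sum_iz_i^2u_i^2+20L^2(p+4L^2)\delta^2\,\frac{|u|^2}{|A|}.
\]
The exceptional event is harmless, since $\|\lambda U\|\le N\delta$ always and there are at most $N$ further steps.

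Condition on the first $K$ steps. Each coordinate of $\phi$ is a martingale in $[0,1]$. Hence the expected sum of $\lambda^2u_i^2$ over all steps after a given state is at most $F_0(\phi_i)$, which is at most $1/4$. In particular, the steps taken while $2^{j-1}<|A|\le2^j$ contribute at most $1/2$ to the expectation of $\sum\lambda^2|u|^2/|A|$. So this expectation is at most $L$.

By orthogonality of increments, the conditional second moment of $\sum_{K<k\le K'}\lambda_kU_k$ is at most
\begin{equation}\label{tail}
10L^2\sum_iz_i^2F_0(\phi_i(K))+20L^3(p+4L^2)\delta^2+o(1).
\end{equation}
This tends to zero in probability, by Lemma \ref{L3}(b) and (N).

Finally, the rest of the flight and the landing change at most $2p+8L^2$ coordinates. They contribute at most $(2p+8L^2)\delta$ to $\|S-S_K\|$, and this tends to zero.
\end{proof}

\end{document}
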